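\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\Ek}{E_{\kappa}}
\newcommand{\s}{\underline{s}}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\cited}{\hspace*{\fill}$\square$}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[Landing of Periodic Rays by Length and Area]{A Length--Area Proof of the
Landing Theorem\\ for Periodic Rays of Exponential Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 We give an elementary proof of Rempe's theorem that, if the singular value of
 $z\mapsto\exp(z)+\kappa$ does not escape, then all periodic dynamic rays land
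 at repelling or parabolic periodic points. The proof takes place in the
 dynamical plane of the given map and rests on a single Euclidean length--area
 estimate. It uses neither parameter space nor hyperbolic geometry, and it
 assumes no special case of the theorem.
\end{abstract}

\maketitle

\section{Introduction}

Much of the combinatorial theory of polynomials starts from a theorem of Douady
and Hubbard \cite{DH}, \cite[Theorem 18.10]{M}: when the Julia set is connected,
periodic dynamic rays land, and their landing points are repelling or parabolic.

An exponential map $\Ek(z)=\exp(z)+\kappa$ has no basin of infinity, but its
escaping points are still organized in rays \cite{SZ1}. Rempe
\cite[Theorem 1]{R1} showed that the theorem of Douady and Hubbard holds for
these rays as well. This article gives a short, direct proof of his result.

\begin{thm}[Rempe]\label{thm:landing}
 Suppose that the orbit of $\kappa\in\C$ under $\Ek$ does not tend to infinity,
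 and let $g$ be a periodic dynamic ray of $\Ek$. Then $g$ lands, and its landing
 point is a repelling or parabolic periodic point.
\end{thm}

\begin{remark}
 The article \cite{R1} also contains a partial converse, on which periodic
 points are landing points. We do not treat that question.
\end{remark}

Several cases of Theorem \ref{thm:landing} have been proved in the dynamical
plane. Schleicher and Zimmer \cite{SZ2} used hyperbolic contraction to treat,
among others, attracting, parabolic and postsingularly finite maps. That method
extends to entire functions with bounded postsingular set; see
\cite[Corollary B.4]{R2} and \cite{D,BR}. The dynamical result closest to ours
is \cite[Corollary 5.4]{R2}, which assumes that $\kappa$ is not in the closure
of any ray of the cycle. The difficulty in general is that the singular orbit
may be dense in the plane, while the rays might accumulate on $\kappa$.

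The proof in \cite{R1}, which is the only proof of the full statement known to
us, therefore varies $\kappa$. It starts from the attracting and parabolic cases
and spreads the conclusion by the $\lambda$-lemma \cite{MSS}. To reach all
nonescaping parameters, it needs the construction of parameter rays, the
existence of hyperbolic components between them \cite{S2}, and Schleicher's
theorem that periodic parameter rays land at parabolic parameters \cite{S1}.

We use none of these results. Instead, we enclose a fundamental segment of each
ray of the cycle in a rectangle of length about $6R$, and pull these rectangles
back along the rays. For suitable large $R$, the pullbacks cannot meet $\kappa$
as long as they stay in the disk of radius $e^R$ about $\kappa$. Modulo $2\pi i$,
this disk has area only $O(e^R)$, and the pullbacks overlap boundedly. So, for a
good choice of rectangles, all pullbacks have perimeter $O(\sqrt{R}\,e^{R/2})$.
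This is much less than $e^R$, and we deduce that they never leave the disk. The
same estimate shows that they shrink.

Some of the ingredients are classical. Lyubich \cite{L} controlled inverse
branches through the total area of their images, and Briend and Duval \cite{BD}
combined this idea with a length--area inequality. The disjointness of a
logarithmic preimage from its translates underlies the expansion estimate of
Eremenko and Lyubich \cite[Lemma 1]{EL}. The last step, from shrinking segments
to landing, is the one used for polynomials. What we add is the choice of $R$
and the argument that confines the pullbacks.

\subsection*{Organization of the article}
Section \ref{sec:rays} states the two results that we quote: the existence of
dynamic rays, and the Snail Lemma, which serves only to determine the type of
the landing point. The pullbacks are constructed and estimated in Section
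\ref{sec:pullbacks}, and Theorem \ref{thm:landing} is deduced in Section
\ref{sec:proof}.

\subsection*{Notation and preliminaries}
We fix $\kappa$ as in Theorem \ref{thm:landing} and write $f:=\Ek$. Then
\begin{equation}\label{eq:modulus}
 |f'(z)|=|f(z)-\kappa|=e^{\re z}.
\end{equation}
For $t>0$ we put $F(t):=e^t-1$; note that $F^{-k}(t)$ decreases to $0$ as
$k\to\infty$. Lengths, distances and areas are Euclidean. Quoted results end
with $\square$, and proofs with $\blacksquare$.

\section{Dynamic Rays of Exponential Maps}\label{sec:rays}

An \emph{external address} is a sequence $\s=s_1s_2\dots$ of integers, and
$\sigma$ denotes the shift on such sequences. The following is part of the
construction of rays in \cite{SZ1}; it is summarized in \cite[Section 2.2]{FS}.
(These sources use the map $w\mapsto\exp(w+\kappa)$, which is conjugate to $f$
by $z=w+\kappa$.)

\begin{prop}[\cite{SZ1}]\label{prop:rays}
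 If $\kappa$ does not escape, then for every bounded external address $\s$ the
 dynamic ray at address $\s$ is a continuous curve $g_{\s}:(0,\infty)\to\C$ of
 escaping points. It satisfies $f(g_{\s}(t))=g_{\sigma(\s)}(F(t))$ for all
 $t>0$, and $g_{\s}(t)=t+2\pi is_1+o(1)$ as $t\to\infty$. \cited
\end{prop}

The ray $g_{\s}$ is \emph{periodic} if $\s$ is, and it \emph{lands} if
$g_{\s}(t)$ has a limit in $\C$ as $t\to0$. From now on, $\s$ is a fixed address
of period $n$, and $g_j:=g_{\sigma^{j-1}(\s)}$. The index $j$ is always taken
modulo $n$. Thus
\begin{equation}\label{eq:rays}
 f(g_j(t))=g_{j+1}(F(t))
 \qquad\text{and}\qquad
 g_j(t)=t+2\pi is_j+o(1)\quad(t\to\infty).
\end{equation}

\begin{prop}[{Snail Lemma \cite[Lemma 16.2]{M}}]\label{prop:snail}
 Let $\psi$ be holomorphic on a neighborhood $V$ of a fixed point $z_0$. Suppose
 that a path $\alpha:[0,\infty)\to V\setminus\{z_0\}$ tends to $z_0$ and
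 satisfies $\psi(\alpha(u))=\alpha(u+1)$ for all $u$. Then $|\psi'(z_0)|<1$ or
 $\psi'(z_0)=1$. \cited
\end{prop}

\section{Pullbacks along Periodic Dynamic Rays}\label{sec:pullbacks}

\subsection*{The singular orbit}
For $R>0$, set
\[
 H:=\{z:\re z>R\}\qquad\text{and}\qquad\Delta:=\{z:|z-\kappa|<e^R\}.
\]
By \eqref{eq:modulus}, $f(H)\cap\Delta=\emptyset$. We call $R$ \emph{admissible}
if the singular orbit can visit $H$ only after it has left $\Delta$; that is,
if for every $k\geq0$,
\[
 \kappa,f(\kappa),\dots,f^k(\kappa)\in\Delta
 \quad\Longrightarrow\quad f^{k+1}(\kappa)\notin H.
\]

\begin{lem}\label{lem:admissible}
 There are arbitrarily large admissible numbers.
\end{lem}

\begin{proof}
 Let $x_k:=\re f^k(\kappa)$. If this sequence is bounded above, then every large
 $R$ is admissible. Otherwise, call $m$ a \emph{record} if $x_m>x_k$ for all
 $k<m$. There are infinitely many records, and $x_m\to\infty$ along them. Since
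 $\kappa$ does not escape, infinitely many indices are not records. Hence there
 are arbitrarily large records $m$ for which $m+1$ is not a record.

 For such an $m$, put $R:=x_m$. Then $x_0,\dots,x_{m+1}\leq R$, and
 $f^{m+1}(\kappa)\notin\Delta$ by \eqref{eq:modulus}. So if
 $\kappa,\dots,f^k(\kappa)\in\Delta$, then $k\leq m$, and therefore
 $x_{k+1}\leq R$.
\end{proof}

\subsection*{Pieces}
Let $R$ be large and admissible. All lower bounds imposed on $R$ will depend only
on $\kappa$ and $\s$. We divide the rays into segments by setting
\[
 t_k:=F^{-k}(6R)\qquad\text{and}\qquad
 \gamma_{j,k}:=g_j\bigl([t_{k+1},t_k]\bigr)\qquad(k\geq0),
\]
so that $f(\gamma_{j,k+1})=\gamma_{j+1,k}$. For $r\in[1/2,1]$, consider the
closed rectangles
\[
 D_{j,0}(r):=\{z:\ t_1-r\leq\re z\leq t_0+r,\ \ |\im z-2\pi s_j|\leq r\}.
\]
If $R$ is large enough, then all of them have perimeter at most $12R$ and satisfy
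\begin{equation}\label{eq:rectangles}
 \gamma_{j,0}\subset D_{j,0}(r)\subset\Delta
 \qquad\text{and}\qquad f\bigl(D_{j,0}(r)\bigr)\subset H.
\end{equation}
Indeed, the first inclusion follows from \eqref{eq:rays}, and the second holds
because $|z|=O(R)$ on the rectangles. For the third, note that on the rectangles
\[
 \re f(z)\geq\re\kappa+e^{t_1-1}\cos1=\re\kappa+(6R+1)\,e^{-1}\cos1,
\]
and that $6e^{-1}\cos1>1$.

Inductively, let $D_{j,k+1}(r)$ be the connected component of
$f^{-1}(D_{j+1,k}(r))$ that contains $\gamma_{j,k+1}$. We call the $n$ sets
$D_{j,k}(r)$ the \emph{pieces of level $k$}. They increase with $r$, and
\begin{equation}\label{eq:forward}
 f^q\bigl(D_{j,k}(r)\bigr)\subset D_{j+q,k-q}(r)\qquad(0\leq q\leq k).
\end{equation}
For fixed $j$ the pieces form a chain, since $D_{j,k-1}(r)$ and $D_{j,k}(r)$ both
contain $g_j(t_k)$. Finally, let
\[
 J_k:=\bigl\{r\in[1/2,1]:\ D_{j,p}(r)\subset\Delta
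       \text{ for all $j$ and all $p<k$}\bigr\}.
\]
These sets are intervals, possibly degenerate or empty, and
$[1/2,1]=J_0=J_1\supset J_2\supset\cdots$.

\begin{lem}\label{lem:univalent}
 Let $r\in J_k$. Then the pieces of level at most $k$ are closed Jordan domains
 with piecewise analytic boundary, and $f:D_{j,p}(r)\to D_{j+1,p-1}(r)$ is a
 homeomorphism for $1\leq p\leq k$. Moreover, $f^{k+1}$ is injective on
 $D_{j,k}(r)$.
\end{lem}

\begin{proof}
 Suppose that $\kappa$ belongs to a piece of level $p<k$. Then
 $\kappa,\dots,f^p(\kappa)\in\Delta$ by \eqref{eq:forward}, and
 $f^{p+1}(\kappa)\in H$ by \eqref{eq:rectangles}. This is impossible because $R$
 is admissible.

 If $D$ is a closed Jordan domain that omits $\kappa$, then each component of
 $f^{-1}(D)$ is the image of $D$ under a branch of $\log(z-\kappa)$, holomorphic
 near $D$. So the first claim follows by induction on the level. The second
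 follows because $f$ is injective on each rectangle, whose height is less than
 $2\pi$.
\end{proof}

\subsection*{Length and area}
For $r\in J_k$, let $\ell_{j,k}(r)$ be the length of
$\Delta\cap\partial D_{j,k}(r)$. For $r\notin J_k$, put $\ell_{j,k}(r):=0$. Set
\[
 L:=\bigl(192\pi nR\,e^R\bigr)^{1/2}.
\]

\begin{lem}\label{lem:lengtharea}
 There is $r\in[1/2,1]$ such that
 $\displaystyle\sum_{k=0}^{\infty}\sum_{j=1}^{n}\ell_{j,k}(r)^2\leq L^2$.
\end{lem}

\begin{proof}
 Let $U_{j,k}:=\bigcup_{r\in J_k}D_{j,k}(r)$. This union is increasing, so
 $f^{k+1}$ is injective on $U_{j,k}$ by Lemma \ref{lem:univalent}. In particular,
 $U_{j,k}$ projects injectively to the cylinder $\C/2\pi i\Z$.

 If $z\in U_{j,k}$, then $f^q(z)\in\Delta$ for $1\leq q\leq k$, while
 $f^{k+1}(z)\in H$ and hence $f^{k+2}(z)\notin\Delta$. So the least $q\geq1$ with
 $f^q(z)\notin\Delta$ is $k+1$ or $k+2$. This number depends only on the class of
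 $z$ modulo $2\pi i$. Thus a point of the cylinder lies in the projection of
 $U_{j,k}$ for at most two values of $k$, and so for at most $2n$ pairs $(j,k)$.
 The projection of $\Delta$ has area at most $2\pi\cdot2e^R$, and we conclude
 that
 \begin{equation}\label{eq:area}
  \sum_{j,k}\area(U_{j,k}\cap\Delta)\leq8\pi n\,e^R.
 \end{equation}

 Now fix $j$ and $k$. Let $\varphi$ be the inverse of $f^k|_{U_{j,k}}$; its
 domain is the union of the rectangles $Q(r):=D_{j+k,0}(r)$, $r\in J_k$. Put
 $h:=|\varphi'|$ on $\varphi^{-1}(\Delta)$ and $h:=0$ elsewhere. For $r\in J_k$,
 the Cauchy--Schwarz inequality gives
 \[
  \ell_{j,k}(r)^2=\Bigl(\int_{\partial Q(r)}h\,|dz|\Bigr)^2
   \leq12R\int_{\partial Q(r)}h^2\,|dz|.
 \]
 The sides of $Q(r)$ move outward with unit speed as $r$ increases. Hence, by
 Fubini's theorem,
 \[
  \int_{1/2}^1\ell_{j,k}(r)^2\,dr\leq12R\iint h^2\,dx\,dy
   =12R\,\area(U_{j,k}\cap\Delta).
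 \]
 Summing over $j$ and $k$ and using \eqref{eq:area}, we find that the mean value
 of $\sum_{j,k}\ell_{j,k}(r)^2$ over $[1/2,1]$ is at most
 $2\cdot12R\cdot8\pi n\,e^R=L^2$.
\end{proof}

\section{Proof of Theorem \ref{thm:landing}}\label{sec:proof}

Let $B:=\{z:|z-\kappa|\leq2\}$. By Lemma \ref{lem:admissible}, we can fix an
admissible $R$ that is large enough for Section \ref{sec:pullbacks} and has two
further properties. First, the compact sets $B,f(B),\dots,f^{n-1}(B)$ and the
points $g_j(t_0)=6R+O(1)$ lie within distance $7R$ of $\kappa$. Second,
\begin{equation}\label{eq:room}
 7R+(n+3)L+2\pi<e^R;
\end{equation}
this is possible since $L=O(\sqrt{R}\,e^{R/2})$. We then fix $r$ as in Lemma
\ref{lem:lengtharea} and omit it from the notation. The numbers
$\ell_k:=\max_j\ell_{j,k}$ satisfy
\begin{equation}\label{eq:short}
 \ell_k\leq L\quad\text{for all $k$},\qquad\text{and}\qquad\ell_k\to0.
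\end{equation}

\begin{lem}\label{lem:confined}
 All pieces lie in $\Delta$; that is, $r\in J_k$ for every $k$.
\end{lem}

\begin{proof}
 We know that $r\in J_1$. Suppose that $r\in J_k$ for some $k\geq1$, and fix $j$.
 We have to show that $D_{j,k}\subset\Delta$. A piece of level $p<k$ lies in
 $\Delta$, so its whole perimeter, and hence its diameter, is at most $\ell_p$.

 Let $m$ be the largest level below $k$ at which one of the $n$ pieces meets $B$;
 if there is no such level, let $m:=0$. If $m<p<k-1$, then the pieces of level
 $p$ avoid $B$. By \eqref{eq:modulus}, we then have $|f'|>2$ on the pieces of
 level $p+1$, so $\ell_{p+1}\leq\ell_p/2$ by Lemma \ref{lem:univalent}. Therefore
 \begin{equation}\label{eq:geometric}
  \sum_{m<p<k}\ell_p\leq2L.
 \end{equation}

 Next, there is $q$ with $0\leq q\leq\min(m,n-1)$ such that $D_{j,m-q}$ contains
 a point within distance $7R$ of $\kappa$. If $m<n$, take $q:=m$ and the point
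 $g_j(t_0)$. If $m\geq n$, there is a point $z\in B\cap D_{j',m}$ for some $j'$.
 In this case take $q\equiv j-j'\pmod n$ and the point $f^q(z)\in f^q(B)$, which
 belongs to $D_{j,m-q}$ by \eqref{eq:forward}.

 The chain $D_{j,m-q},\dots,D_{j,k-1}$ connects this point to $g_j(t_k)$. At most
 $n$ of its members have level at most $m$, and each of these has diameter at most
 $L$. Together with \eqref{eq:geometric}, this gives
 \[
  |g_j(t_k)-\kappa|\leq7R+(n+2)L.
 \]

 The piece $D_{j,k}$ contains $g_j(t_k)$. It does not contain $g_j(t_k)+2\pi i$,
 as $f$ is injective on it by Lemma \ref{lem:univalent}. So the Jordan curve
 $\partial D_{j,k}$ has a point within distance $2\pi$ of $g_j(t_k)$. By
 \eqref{eq:room}, this point has distance greater than $L$ from
 $\C\setminus\Delta$. But the part of the curve that lies in $\Delta$ has length
 $\ell_{j,k}\leq L$, so the curve cannot leave $\Delta$. Hence
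 $D_{j,k}\subset\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:landing}]
 Let $g=g_j$. By Lemma \ref{lem:confined}, $g((0,t_0])$ lies in $\Delta$, and
 $\gamma_{j,k}$ has diameter at most $\ell_k$ for every $k$. The accumulation set
 \[
  \Omega:=\bigcap_{k\geq0}\overline{g\bigl((0,t_k]\bigr)}
 \]
 is thus nonempty, compact and connected. For $k\geq n$ and $t\in[t_{k+1},t_k]$,
 we have $f^n(g(t))=g(F^n(t))\in\gamma_{j,k-n}$, and so
 \[
  |f^n(g(t))-g(t)|\leq\ell_{k-n}+\dots+\ell_k.
 \]
 By \eqref{eq:short}, the right-hand side tends to $0$ as $k\to\infty$. Hence
 $\Omega$ consists of fixed points of $f^n$. These are isolated, so $\Omega$ is a
 single point $z_0$, and $g$ lands at $z_0$.

 Since $f$ has no critical points, $f^n$ has a local inverse $\psi$ that fixes
 $z_0$, and $\psi(g(t))=g(F^{-n}(t))$ for small $t$. The ray consists of escaping
 points and therefore omits $z_0$. Reparametrize its end so that
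 $t\mapsto F^{-n}(t)$ becomes $u\mapsto u+1$. Then Proposition \ref{prop:snail}
 shows that $|(f^n)'(z_0)|>1$ or $(f^n)'(z_0)=1$. So $z_0$ is repelling or
 parabolic.
\end{proof}

\end{document}
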